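\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}}

\allowdisplaybreaks

\title{The optimal constant in the endpoint Kunze--Stein inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ionescu proved that convolution maps $L^{2,1}\times L^{2,1}$ to $L^{2,\infty}$ on every connected simple Lie group of real rank one with finite center. We determine the norm of this map for all these groups. For the Lorentz groups we prove more: the convolution of the indicator functions of two arbitrary sets is majorized by an explicit function, given by the volume of the intersection of two horoballs, and this bound is sharp at every level. It follows that the Riesz rearrangement inequality holds for three arbitrary subsets of a Lorentz group with a constant that tends to one as their measures grow.
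\end{abstract}

\maketitle

\section{Introduction}

The size of a convolution on $\R^n$ is governed by two classical results. Young's inequality gives the admissible Lebesgue exponents, and the Riesz rearrangement inequality shows that balls are the extremal sets.

On semisimple Lie groups the range of exponents is larger. Kunze and Stein \cite{KS} discovered that $L^p(G)*L^2(G)\subset L^2(G)$ for $G=\SL(2,\R)$ and all $1\leq p<2$. After work of Herz \cite{Herz} and others, Cowling \cite{Cowling78} proved this for all connected semisimple Lie groups with finite center. In real rank one, Cowling, Meda and Setti refined the result in terms of Lorentz spaces, see \cite{Cowling97}. The endpoint $p=2$ was reached by Ionescu \cite{Ionescu00}, who showed that
\begin{align}
\label{eq:endpoint}
\|f*g\|_{2,\infty}\leq c\,\|f\|_{2,1}\|g\|_{2,1}.
\end{align}

Here $|A|$ denotes the Haar measure of a set $A$, and we use the norms
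\begin{displaymath}
\|f\|_{p,1}=\int_0^\infty\big|\{|f|>t\}\big|^{1/p}dt,\qquad \|f\|_{2,\infty}=\sup_{0<|C|<\infty}|C|^{-1/2}\int_C|f|.
\end{displaymath}
For Borel sets $A,B,C\subset G$ put
\begin{displaymath}
\Lambda(A,B,C)=\int_C\one_A*\one_B=\int_G\int_G\one_A(x)\one_B(y)\one_C(xy)\,dx\,dy.
\end{displaymath}
By the layer cake formula, \eqref{eq:endpoint} is equivalent, with the same constant, to the inequality $\Lambda(A,B,C)\leq c\sqrt{|A||B||C|}$.

The proof in \cite{Ionescu00} and the rearrangement inequalities in \cite{Ionescu05} involve unspecified constants. As far as we know, the least possible $c$ has not been determined for any of these groups, not even for $\SL(2,\R)$. Recent work on optimal constants on locally compact groups \cite{Satomi,WuYang} concerns the classical Young exponents. The usual way to such a constant is symmetrization. On real hyperbolic space it applies when one of the three functions is already radial and decreasing \cite{BT,Beckner}. For three arbitrary subsets of the group, however, the Riesz inequality is not known. Our first main result finds the optimal constant without it.

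Throughout, $G$ is a connected simple Lie group of real rank one with finite center. Let $K$ be a maximal compact subgroup and $o$ the base point of $G/K$. Let $d_1\geq1$ and $d_2\geq0$ be the multiplicities of the simple restricted root and of its double, and put $h=d_1+2d_2$. We scale the metric on $G/K$ so that the simple root has length one. The sets $D_R=\{g\in G:\dist(o,go)\leq R\}$ will be called balls. We normalize the Haar measure by
\begin{align}
\label{eq:normalization}
\lim_{R\to\infty}e^{-hR}|D_R|=1.
\end{align}

\begin{MainTheorem}
\label{mthm:endpoint}
For all Borel sets $A,B,C\subset G$ of finite measure,
\begin{align}
\label{eq:main}
\Lambda(A,B,C)\leq c_G\sqrt{|A||B||C|},
\end{align}
where
\begin{displaymath}
c_G=\frac{4\,\Gamma(d_1+d_2)\,\Gamma\left(1+\frac{d_1}{4}\right)}{\Gamma\left(\frac{d_1+d_2}{2}\right)\Gamma\left(1+\frac{d_1}{2}\right)\Gamma\left(1+\frac h4\right)}.
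\end{displaymath}
No smaller constant is possible, even if $A,B,C$ are balls. Thus $c_G$ is the optimal constant in \eqref{eq:endpoint}.
\end{MainTheorem}

For instance, $c_G$ equals $8/\pi$ for $\SL(2,\R)$, $4$ for $\SL(2,\C)$, and $8$ for $\mathrm{SU}(2,1)$. If the Haar measure is multiplied by $\kappa$, then $c_G$ is multiplied by $\sqrt\kappa$. We do not use \eqref{eq:endpoint}, so we also obtain a new proof of Ionescu's theorem.

Inequality \eqref{eq:main} is weaker than the trivial bound $\Lambda\leq|A||B|$ when $|C|$ is large. One may therefore ask for the best bound at each value of the ratio $|C|/(|A||B|)$. We answer this question when $d_2=0$, that is, when $G$ is locally isomorphic to $\mathrm{SO}_0(h+1,1)$. We call such $G$ a \emph{Lorentz group}.

Give $G/K$ the measure induced by the Haar measure. Consider two horoballs that overlap in a segment of length $s$ of the geodesic joining their points at infinity. Let $H(s)$ be the measure of their intersection, and put $H(s)=0$ for $s\leq0$. A formula is given in \eqref{eq:H} below. We set
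\begin{align}
\label{eq:Pi}
\Pi(u)=\int_{-\frac1h\log u}^\infty H(s)\,he^{-hs}ds,\qquad u>0.
\end{align}

\begin{MainTheorem}
\label{mthm:profile}
Let $G$ be a Lorentz group and let $A,B,C\subset G$ be Borel sets of finite positive measure. Then
\begin{align}
\label{eq:profile}
\Lambda(A,B,C)\leq|A||B|\,\Pi\left(\frac{|C|}{|A||B|}\right).
\end{align}
Moreover, every convex function $\Theta:[0,\infty)\to[0,\infty)$ with $\Theta(0)=0$ satisfies
\begin{align}
\label{eq:convex}
\int_G\Theta(\one_A*\one_B)\leq|A||B|\int_0^\infty\Theta(H(s))\,he^{-hs}ds.
\end{align}
The first inequality is sharp for every value of the ratio, and the second is sharp for every $\Theta$.
\end{MainTheorem}

Taking $\Theta(t)=t^p$ and using the layer cake formula, we see that for $1<p<2$ the optimal constant in $\|f*g\|_p\leq c\|f\|_{p,1}\|g\|_{p,1}$ on a Lorentz group is $\left(\int_0^\infty H(s)^phe^{-hs}ds\right)^{1/p}$. We compute $\Pi$ for $\SL(2,\R)$ and $\SL(2,\C)$ in Section \ref{s:examples}.

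Our third result is the Riesz inequality in the limit of large sets. Let $A^\sharp$ denote the ball $D_R$ with $|D_R|=|A|$.

\begin{MainTheorem}
\label{mthm:riesz}
Let $G$ be a Lorentz group. For every $\varepsilon>0$ there is $V>0$ such that
\begin{displaymath}
\Lambda(A,B,C)\leq(1+\varepsilon)\,\Lambda(A^\sharp,B^\sharp,C^\sharp)
\end{displaymath}
for all Borel sets $A,B,C\subset G$ whose measures are finite and at least $V$.
\end{MainTheorem}

No assumption is made on the relative sizes of the three sets. We do not prove this inequality with $\varepsilon=0$, and we do not know whether Theorem \ref{mthm:profile} holds when $d_2>0$.

The proofs use coordinates on the open Bruhat cell. In these coordinates, $\Lambda$ is an average of trilinear forms of Loomis--Whitney type in which the variables are shifted by elements of a unimodular subgroup. Applying the Loomis--Whitney inequality \cite{LW} to each form separately loses too much. Instead, we first compress the three sets, which removes the shifts. We then carry out the average, and apply the Loomis--Whitney inequality only at the end. Compression is a standard tool in isoperimetric problems, see \cite{BL}, and estimates by the measures of nilpotent slices already occur in \cite{Ionescu00}, in Iwasawa coordinates. For Theorem \ref{mthm:profile} we omit one of the compressions. This leaves a conformally invariant problem, which we solve by the method of competing symmetries of Carlen and Loss \cite{CL}.

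\section{Preliminaries}

\subsection{Notation}

All sets are Borel. The half-line $\R_+=(0,\infty)$ carries Lebesgue measure, and compact groups carry the Haar probability measure. We write $|E|$ for the measure of $E$ whenever the ambient space is clear. For $E\subset\R_+$ we also put
\begin{displaymath}
\lambda(E)=\int_E2r\,dr.
\end{displaymath}
Since the weight is increasing, $\lambda(E)\geq\lambda((0,|E|))$. Thus
\begin{align}
\label{eq:bathtub}
|E|^2\leq\lambda(E).
\end{align}

The group $G$ is unimodular, so $|A^{-1}|=|A|$ and
\begin{align}
\label{eq:symmetry}
\Lambda(A,B,C)=\Lambda(C,B^{-1},A)=\Lambda(A^{-1},C,B).
\end{align}

\subsection{Lie groups of rank one}

We refer to \cite[Chapters VII and VIII]{Knapp} and \cite[Chapter II]{Helgason} for the facts in this subsection.

Write the Iwasawa decomposition as $G=K\{a_t\}_{t\in\R}N$, where $\dist(o,a_to)=|t|$. Let $M$ be the centralizer of $\{a_t\}$ in $K$. Fix $w\in K$ with $wa_tw^{-1}=a_{-t}$. Then $w$ normalizes $M$, and $w^2\in M$. The group
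\begin{displaymath}
L=MN=NM
\end{displaymath}
is unimodular. By the Bruhat decomposition, $G$ is the disjoint union of $\{a_t\}L$ and $Lw\{a_t\}L$. If $l\in L\setminus M$, then $wlw$ lies in the second set.

Exponential coordinates identify $N$ with $\R^{d_1}\times\R^{d_2}$, and Lebesgue measure is a Haar measure. For $n=(v,z)$ we have
\begin{displaymath}
n^{-1}=(-v,-z),\qquad a_tna_{-t}=(e^tv,e^{2t}z).
\end{displaymath}
There are euclidean norms on the two factors, invariant under conjugation by $M$, such that
\begin{align}
\label{eq:distance}
4\cosh^2\dist(o,a_tno)=\left(2\cosh t+e^t|v|^2\right)^2+e^{2t}|z|^2,
\end{align}
see \cite[Chapter II, \S6]{Helgason}.

The group $G$ acts transitively on pairs of points of $G/K$ at a given distance. The derivative of $R\mapsto|D_R|$ is a constant multiple of $\sinh^{d_1+d_2}R\,\cosh^{d_2}R$. Hence the normalization \eqref{eq:normalization} is possible, and
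\begin{align}
\label{eq:radial}
\frac{d}{dR}|D_R|=(1+o(1))\,he^{hR},\qquad R\to\infty.
\end{align}

Finally, fix a Haar measure $dn$ on $N$ and put $dl=dm\,dn$. There are constants $c,c'>0$ such that for every Borel function $f\geq0$,
\begin{align}
\label{eq:iwasawa}
\int_Gf&=c\int_K\int_\R\int_Nf(ka_tn)\,e^{ht}\,dn\,dt\,dk,\\
\label{eq:bruhat0}
\int_Gf&=c'\int_L\int_\R\int_Lf(lwa_tl')\,e^{ht}\,dl'\,dt\,dl.
\end{align}
The second identity is the integration formula for the cell $\overline NM\{a_t\}N$, translated on the left by $w$, see \cite[Section VIII.4]{Knapp}.

\subsection{Rearrangements}
\label{ss:rearrangements}

For a function $f\geq0$ on $\R^h$ whose positive superlevel sets have finite measure, let $Sf$ be its symmetric decreasing rearrangement. We use the following facts, see \cite[Theorems 3.4, 3.5 and 3.7]{LL}.
\begin{enumerate}
\item The map $S$ preserves order and $L^2$ norms, and is a contraction in $L^2$.
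\item If $\psi\in L^2$ is positive, radial and strictly decreasing, and $f\in L^2$, then $\int\psi f\leq\int\psi Sf$. Equality holds only if $f=Sf$.
\item (Riesz's inequality.) The integral $\iint f(x)g(y)k(x-y)\,dx\,dy$ does not decrease when $f,g,k$ are replaced by $Sf,Sg,Sk$.
\end{enumerate}

\section{Bruhat coordinates}

\subsection{The Haar measure}

For $n=(v,z)\in N$ define
\begin{displaymath}
\delta(n)=\frac12\log\left((1+|v|^2)^2+|z|^2\right),\qquad\nu(n)=\left(|v|^4+|z|^2\right)^{h/4}.
\end{displaymath}
We extend $\nu$ to $L$ by $\nu(nm)=\nu(n)$. It is then invariant under $M$ on both sides. By \eqref{eq:distance}, as $t\to+\infty$,
\begin{align}
\label{eq:busemann}
\dist(o,a_tno)=t+\delta(n)+o(1),\qquad\dist(o,a_{-t}no)=t+o(1).
\end{align}
From now on we normalize $dn$ by
\begin{align}
\label{eq:dn}
\int_Ne^{-h\delta(n)}dn=1,
\end{align}
and we write $\beta=c_G/4$.

\begin{Lemma}
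\label{lem:nu}
The image of $dl$ under $\nu$ is $\beta$ times Lebesgue measure on $\R_+$.
\end{Lemma}

\begin{proof}
Conjugation by $a_t$ multiplies both $\nu$ and $dn$ by $e^{ht}$. It therefore suffices to show that $\{\nu\leq1\}\subset N$ has measure $\beta$. Put $d=d_1+d_2$. Substituting $z=(1+|v|^2)\zeta$, we obtain
\begin{align*}
\iint e^{-h\delta}\,dv\,dz&=\int_{\R^{d_1}}\frac{dv}{(1+|v|^2)^{d}}\int_{\R^{d_2}}\frac{d\zeta}{(1+|\zeta|^2)^{h/2}}\\
&=\frac{\pi^{d_1/2}\Gamma(h/2)}{\Gamma(d)}\cdot\frac{\pi^{d_2/2}\Gamma(d/2)}{\Gamma(h/2)}=\frac{\pi^{d/2}\Gamma(d/2)}{\Gamma(d)}.
\end{align*}
Let $b$ be the Lebesgue measure of $\{|v|^4+|z|^2\leq1\}$. Computing $\iint e^{-|v|^4-|z|^2}dv\,dz$ once by homogeneity and once as a product gives
\begin{displaymath}
b\,\Gamma\left(1+\frac h4\right)=\frac{\pi^{d_1/2}\,\Gamma(1+d_1/4)}{\Gamma(1+d_1/2)}\cdot\pi^{d_2/2}.
\end{displaymath}
The quotient of $b$ by the first integral is $\beta$.
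\end{proof}

It is convenient to parametrize the double cosets of $L$ by $r=e^{ht/2}$. We set
\begin{displaymath}
\omega(r)=wa_t,\qquad r=e^{ht/2}\in\R_+.
\end{displaymath}

\begin{Lemma}
\label{lem:haar}
For Borel functions $f\geq0$ on $G$ and $F\geq0$ on $G/K$,
\begin{align}
\label{eq:bruhat}
\int_Gf&=\int_L\int_0^\infty\int_Lf(l\omega(r)l')\,2r\,dl'\,dr\,dl,\\
\label{eq:horospherical}
\int_{G/K}F&=h\int_\R\int_NF(a_tno)\,dn\,dt.
\end{align}
\end{Lemma}

\begin{proof}
We show that $c=c'=h$. By \eqref{eq:iwasawa},
\begin{displaymath}
e^{-hR}|D_R|=c\int_N\int_\R\one_{\{\dist(o,a_{R+u}no)\leq R\}}\,e^{hu}\,du\,dn.
\end{displaymath}
Formula \eqref{eq:distance} gives $2\cosh\dist(o,a_tno)\geq e^{t+\delta(n)}$. Hence the indicator function vanishes for $u>\log2-\delta(n)$. By \eqref{eq:busemann}, it converges almost everywhere to that of $\{u<-\delta(n)\}$. Dominated convergence, \eqref{eq:dn} and \eqref{eq:normalization} give $c=h$.

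Next, define $t(g)$ by $g\in Ka_{t(g)}N$. Since $a_{-s}na_s$ tends to the identity as $s\to\infty$, we have
\begin{displaymath}
t(g)=\lim_{s\to\infty}\left(\dist(o,ga_so)-s\right).
\end{displaymath}
For $l=nm$, the distance from $o$ to $lwa_{t+s}o=na_{-t-s}o$ equals $\dist(o,a_{t+s}n^{-1}o)$. So \eqref{eq:busemann} shows that $t(lwa_t)=t+\delta(n)$. Now compute the measure of $\{gN:t(g)\leq0\}$ for the quotient measure on $G/N$. Formula \eqref{eq:iwasawa} gives $c/h$. Formula \eqref{eq:bruhat0} gives
\begin{displaymath}
c'\int_N\int_{-\infty}^{-\delta(n)}e^{ht}\,dt\,dn=\frac{c'}h.
\end{displaymath}
Thus $c'=h$, and \eqref{eq:bruhat} follows from $he^{ht}dt=2r\,dr$.

To obtain \eqref{eq:horospherical}, apply \eqref{eq:iwasawa} to $g\mapsto F(g^{-1}o)$. The result is $h\iint F(na_to)e^{-ht}\,dn\,dt$, and it remains to replace $n$ by $a_tna_{-t}$.
\end{proof}

\subsection{The multiplication}

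\begin{Lemma}
\label{lem:product}
For $r_1,r_2\in\R_+$ and $l\in L\setminus M$,
\begin{displaymath}
\omega(r_1)\,l\,\omega(r_2)\in L\,\omega\big(r_1r_2\nu(l)\big)\,L.
\end{displaymath}
\end{Lemma}

\begin{proof}
On the open cell $Lw\{a_t\}L$ consider
\begin{displaymath}
\tau(g)=\lim_{s\to\infty}\left(\dist(a_so,ga_so)-2s\right).
\end{displaymath}
We have $\tau(wa_t)=t$. Also, $\dist(a_so,l'a_so)\to0$ for each $l'\in L$. Hence the limit exists on the whole cell, and $\tau(g)=t$ if and only if $g\in Lwa_tL$.

Write $\omega(r_i)=wa_{t_i}$ and $l=nm$ with $n=(v,z)\neq(0,0)$. The element
\begin{displaymath}
g=\omega(r_1)l\omega(r_2)=a_{-t_1}(wlw)a_{t_2}
\end{displaymath}
lies in the open cell. With $n_s=a_{t_2+s}na_{-t_2-s}$ we find
\begin{displaymath}
\dist(a_so,ga_so)=\dist(a_{-t_1-s}o,na_{-t_2-s}o)=\dist(o,a_{t_1-t_2}n_so).
\end{displaymath}
By \eqref{eq:distance}, twice the hyperbolic cosine of this distance is
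\begin{displaymath}
(1+o(1))\,e^{t_1+t_2+2s}\left(|v|^4+|z|^2\right)^{1/2}.
\end{displaymath}
Therefore $e^{h\tau(g)/2}=r_1r_2\nu(l)$.
\end{proof}

For $A\subset G$ and $r\in\R_+$ we define the slice
\begin{displaymath}
A_r=\{(l,l')\in L\times L:l\omega(r)l'\in A\}.
\end{displaymath}
By \eqref{eq:bruhat},
\begin{align}
\label{eq:slices}
|A|=\int_0^\infty|A_r|\,2r\,dr.
\end{align}

\begin{Corollary}
\label{cor:trilinear}
For $A,B,C\subset G$ we have
\begin{align}
\label{eq:trilinear}
\Lambda(A,B,C)=\int_0^\infty\!\int_0^\infty\!\int_LI(r_1,r_2,l)\,4r_1r_2\,dl\,dr_1\,dr_2,
\end{align}
where, for $l\notin M$,
\begin{displaymath}
I(r_1,r_2,l)=\int_{L^3}\one_{A_{r_1}}(l_1,l_2)\,\one_{B_{r_2}}(l_2^{-1}l,l_3)\,\one_{C_{r_3}}(l_1u,u'l_3)\,dl_1\,dl_2\,dl_3.
\end{displaymath}
Here $r_3=r_1r_2\nu(l)$, and the elements $u,u'\in L$ depend only on $(r_1,r_2,l)$.
\end{Corollary}

\begin{proof}
Apply \eqref{eq:bruhat} with $x=l_1\omega(r_1)l_2$ and $y=l'\omega(r_2)l_3$, and substitute $l'=l_2^{-1}l$. The set $M$ is null in $L$. For $l\notin M$, Lemma \ref{lem:product} gives $u,u'\in L$ with $\omega(r_1)l\omega(r_2)=u\omega(r_3)u'$. Then $xy=l_1u\,\omega(r_3)\,u'l_3$.
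\end{proof}

\section{Compression of sets}

In this section $\Omega_1,\Omega_2,\Omega_3$ are $\sigma$-finite measure spaces.

\begin{Definition}
For a measurable set $P\subset\Omega_1\times\Omega_2$ we define
\begin{align*}
P^{(1)}&=\big\{(\sigma,y)\in\R_+\times\Omega_2:\sigma<|\{x:(x,y)\in P\}|\big\},\\
P^{(2)}&=\big\{(x,\sigma)\in\Omega_1\times\R_+:\sigma<|\{y:(x,y)\in P\}|\big\},
\end{align*}
and $P^*=(P^{(1)})^{(2)}\subset\R_+\times\R_+$.
\end{Definition}

By Tonelli's theorem, these sets are measurable and have the same measure as $P$. If $P$ depends on a parameter in a jointly measurable way, then so do they. The set $P^*$ does not change when measure-preserving bijections are applied to the two coordinates of $P$. This property will remove the shifts in Corollary \ref{cor:trilinear}.

For $P\subset\Omega_1\times\Omega_2$, $Q\subset\Omega_2\times\Omega_3$ and $R\subset\Omega_1\times\Omega_3$, let
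\begin{displaymath}
T(P,Q,R)=\iiint\one_P(x,y)\,\one_Q(y,z)\,\one_R(x,z)\,dx\,dy\,dz.
\end{displaymath}

\begin{Lemma}
\label{lem:compression}
We have
\begin{align}
\label{eq:full}
T(P,Q,R)&\leq T(P^*,Q^*,R^*),\\
\label{eq:partial}
T(P,Q,R)&\leq T(P^{(1)},Q^{(2)},R^*).
\end{align}
\end{Lemma}

\begin{proof}
Any two subsets $E,F$ of a measure space satisfy
\begin{displaymath}
|E\cap F|\leq\min(|E|,|F|)=\big|(0,|E|)\cap(0,|F|)\big|.
\end{displaymath}
Apply this to the integral over $x$, over $y$, or over $z$, with the other two variables fixed. It shows that $T$ does not decrease when $(P,Q,R)$ is replaced by
\begin{displaymath}
(P^{(1)},Q,R^{(1)}),\qquad(P^{(2)},Q^{(1)},R),\qquad\text{or}\qquad(P,Q^{(2)},R^{(2)}).
\end{displaymath}
The three replacements in this order give \eqref{eq:full}. The first followed by the third gives \eqref{eq:partial}.
\end{proof}

\section{The endpoint inequality}

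\subsection{Arbitrary sets}

\begin{Proposition}
\label{prop:upper}
Inequality \eqref{eq:main} holds for all sets of finite measure.
\end{Proposition}

\begin{proof}
Since $L$ is unimodular, the maps $l_2\mapsto l_2^{-1}l$, $l_1\mapsto l_1u$ and $l_3\mapsto u'l_3$ preserve its Haar measure. By \eqref{eq:full}, the integral in Corollary \ref{cor:trilinear} therefore satisfies
\begin{displaymath}
I(r_1,r_2,l)\leq T(A_{r_1}^*,B_{r_2}^*,C_{r_3}^*).
\end{displaymath}
The right-hand side depends on $l$ only through $r_3=r_1r_2\nu(l)$. By Lemma \ref{lem:nu}, the image of $r_1r_2\,dl$ under $l\mapsto r_3$ is $\beta\,dr_3$. Hence \eqref{eq:trilinear} yields
\begin{displaymath}
\Lambda(A,B,C)\leq4\beta\int_{\R_+^3}T(A_{r_1}^*,B_{r_2}^*,C_{r_3}^*)\,dr_1\,dr_2\,dr_3.
\end{displaymath}
We now integrate over $r_1,r_2,r_3$ first. Put
\begin{displaymath}
f_A(\sigma,\sigma')=\big|\{r\in\R_+:(\sigma,\sigma')\in A_r^*\}\big|,
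\end{displaymath}
and define $f_B,f_C$ in the same way. Then
\begin{align*}
\Lambda(A,B,C)&\leq4\beta\int_{\R_+^3}f_A(\sigma_1,\sigma_2)f_B(\sigma_2,\sigma_3)f_C(\sigma_1,\sigma_3)\,d\sigma_1\,d\sigma_2\,d\sigma_3\\
&\leq4\beta\,\|f_A\|_2\|f_B\|_2\|f_C\|_2.
\end{align*}
The last step is the Loomis--Whitney inequality, which follows from the Cauchy--Schwarz inequality applied first in $\sigma_2$ and then in $(\sigma_1,\sigma_3)$. Finally, \eqref{eq:bathtub} and \eqref{eq:slices} give
\begin{displaymath}
\|f_A\|_2^2\leq\int_0^\infty|A_r^*|\,2r\,dr=|A|,
\end{displaymath}
and likewise for $B$ and $C$.
\end{proof}

\subsection{Large balls}

Fix $s>0$. The balls of radius $R$ in $G/K$ with centers $a_Ro$ and $a_{s-R}o$ have centers at distance $2R-s$. By \eqref{eq:busemann}, as $R\to\infty$,
\begin{displaymath}
\dist(a_Ro,a_tno)-R\to-t,\qquad\dist(a_{s-R}o,a_tno)-R\to t+\delta(n)-s.
\end{displaymath}
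The limiting horoballs thus intersect in $\{a_tno:0<t<s-\delta(n)\}$. By \eqref{eq:horospherical},
\begin{align}
\label{eq:H}
H(s)=h\int_N(s-\delta(n))_+\,dn=h\int_0^s\big|\{\delta\leq\sigma\}\big|\,d\sigma.
\end{align}

\begin{Lemma}
\label{lem:Pi}
The function $\Pi$ is positive, nondecreasing and concave. It satisfies $\Pi(u)=1$ for $u\geq1$, and $\Pi(u)/\sqrt u\to c_G$ as $u\to0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:H} and \eqref{eq:dn},
\begin{align}
\label{eq:mass}
\int_0^\infty H(s)\,he^{-hs}ds=\int_Ne^{-h\delta(n)}dn=1.
\end{align}
Moreover $\Pi'(u)=H(-\frac1h\log u)$, and $H$ is nondecreasing on $\R$ and positive on $\R_+$. This proves all claims but the last.

Conjugation by $a_{-\sigma/2}$ maps $\{\delta\leq\sigma\}$ onto $\{(e^{-\sigma}+|v|^2)^2+|z|^2\leq1\}$. These sets increase to $\{\nu<1\}$ as $\sigma\to\infty$. By Lemma \ref{lem:nu}, it follows that $|\{\delta\leq\sigma\}|\sim\beta e^{h\sigma/2}$. Hence $H(s)\sim2\beta e^{hs/2}$ as $s\to\infty$. Equivalently, $\Pi'(u)\sim2\beta/\sqrt u$ as $u\to0$, and so $\Pi(u)\sim4\beta\sqrt u$.
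\end{proof}

\begin{Proposition}
\label{prop:balls}
Let $u>0$, and let $D_{R'}$ be the ball with $|D_{R'}|=u|D_R|^2$. Then
\begin{displaymath}
\liminf_{R\to\infty}\frac{\Lambda(D_R,D_R,D_{R'})}{|D_R|^2}\geq\Pi(u).
\end{displaymath}
If $\Theta:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, then
\begin{displaymath}
\liminf_{R\to\infty}\frac1{|D_R|^2}\int_G\Theta(\one_{D_R}*\one_{D_R})\geq\int_0^\infty\Theta(H(s))\,he^{-hs}ds.
\end{displaymath}
\end{Proposition}

\begin{proof}
The value $\one_{D_R}*\one_{D_R}(g)$ is the measure of the intersection of the balls of radius $R$ with centers $o$ and $go$. It depends only on $s=2R-\dist(o,go)$, and we denote it by $\varphi_R(s)$. The limits preceding \eqref{eq:H} and Fatou's lemma give $\liminf\varphi_R(s)\geq H(s)$.

By \eqref{eq:normalization} and \eqref{eq:radial}, the image of the measure $|D_R|^{-2}dg$ under $g\mapsto s$ has a density that converges pointwise to $he^{-hs}$. Also $2R-R'\to-\frac1h\log u$. Both claims follow from another application of Fatou's lemma.
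\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:endpoint}]
The inequality is Proposition \ref{prop:upper}. Suppose that it holds for balls with a constant $c$. For the balls in Proposition \ref{prop:balls} its right-hand side is $c\sqrt u\,|D_R|^2$. Hence $\Pi(u)\leq c\sqrt u$ for all $u>0$, and Lemma \ref{lem:Pi} gives $c\geq c_G$.
\end{proof}

\section{Lorentz groups}

Throughout this section $d_2=0$. Thus $N=\R^h$, and
\begin{displaymath}
\nu(x)=|x|^h,\qquad\delta(x)=\log(1+|x|^2).
\end{displaymath}
We write $dx$ for the multiple of Lebesgue measure fixed by \eqref{eq:dn}.

\subsection{An inequality on the light cone}

Equip $\R_+\times\R^h$ with the measure $d\mu=2r\,dr\,dx$. Up to a null set this space is $G/L$, the light cone of $\R^{h+1,1}$. For $X,Y\subset\R_+\times\R^h$ and $E\subset\R_+$ let
\begin{displaymath}
J(X,Y,E)=\int_X\int_Y\one_E\big(rr'|x-y|^h\big)\,d\mu(r',y)\,d\mu(r,x).
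\end{displaymath}
For $f\geq0$ in $L^2(\R^h)$ put $X_f=\{(r,x):r<f(x)\}$, so that $\mu(X_f)=\|f\|_2^2$. Finally, let
\begin{displaymath}
\psi(x)=e^{-h\delta(x)/2}=(1+|x|^2)^{-h/2}.
\end{displaymath}

Let $\xi,\eta$ be the points of the unit sphere $S^h$ that correspond to $x,y$ under stereographic projection. Then $\psi(x)^2dx$ corresponds to the uniform probability measure $d\xi$. In the coordinates $\rho=r/\psi(x)$ and $\rho'=r'/\psi(y)$ we have
\begin{align}
\label{eq:spherical}
d\mu=2\rho\,d\rho\,d\xi,\qquad rr'|x-y|^h=\rho\rho'\left(\frac{|\xi-\eta|}2\right)^h.
\end{align}

\begin{Lemma}
\label{lem:competing}
Let $E=(0,e_0)$ with $e_0>0$, and let $f,g\geq0$ belong to $L^2(\R^h)$. With $a=\|f\|_2$ and $b=\|g\|_2$, we have
\begin{displaymath}
J(X_f,X_g,E)\leq J(X_{a\psi},X_{b\psi},E).
\end{displaymath}
\end{Lemma}

\begin{proof}
We follow the method of \cite{CL}. Write $J(f,g)=J(X_f,X_g,E)$. This functional is nondecreasing in $f$ and $g$. It is continuous on $L^2\times L^2$, because $\mu(X_f\triangle X_{f'})=\|f^2-f'^2\|_1$. Replacing $f,g$ by $\min(f,k\psi),\min(g,k\psi)$, we may assume that $f,g\leq k\psi$ for some $k$.

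The group $\mathrm O(h+1)$ acts on $L^2(\R^h)$ by rotating $f/\psi$ as a function on $S^h$. This action is unitary, preserves order and fixes $\psi$. By \eqref{eq:spherical}, $J(Uf,Ug)=J(f,g)$ for $U\in\mathrm O(h+1)$. Riesz's inequality, applied for fixed $r,r'$ to the sets $\{f>r\}$ and $\{g>r'\}$, gives $J(Sf,Sg)\geq J(f,g)$.

Consider all pairs obtained from $(f,g)$ by a finite nonempty sequence of steps $(f',g')\mapsto(SUf',SUg')$, where $U$ may change at each step. Let $\mathcal S$ be the closure of this set in $L^2\times L^2$. All functions that occur are radial, nonincreasing and bounded by $k\psi$. By Helly's selection theorem and dominated convergence, $\mathcal S$ is compact. It is stable under each step, by continuity of $S$. Every pair in $\mathcal S$ has norms $a,b$, and the value of $J$ on it is at least $J(f,g)$.

Choose $(f_0,g_0)\in\mathcal S$ maximizing $\int\psi(f_0+g_0)$. For every $U$,
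\begin{displaymath}
\int\psi\,SUf_0\geq\int\psi\,Uf_0=\int\psi f_0,
\end{displaymath}
and the same holds for $g_0$. By maximality both inequalities are equalities. By Section \ref{ss:rearrangements}, the functions $Uf_0$ and $Ug_0$ are therefore radial for every $U$.

A radial function is invariant under the reflections of $S^h$ that fix the poles, and every reflection is conjugate to one of these. Hence $f_0/\psi$ and $g_0/\psi$ are invariant under all reflections, and so are constant. Since $\|\psi\|_2=1$, we conclude that $(f_0,g_0)=(a\psi,b\psi)$.
\end{proof}

For $t\geq0$ we put
\begin{displaymath}
\Psi(t)=\int_0^\infty(H(s)-t)_+\,he^{-hs}ds.
\end{displaymath}

\begin{Proposition}
\label{prop:cone}
If $\mu(X)$, $\mu(Y)$ and $\lambda(E)$ are finite, then for every $t\geq0$,
\begin{displaymath}
J(X,Y,E)\leq t\lambda(E)+\Psi(t)\,\mu(X)\mu(Y).
\end{displaymath}
\end{Proposition}

\begin{proof}
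We may assume that the three measures are positive. Let $e_0=|E|$. By Lemma \ref{lem:nu}, for fixed $r,r'$ the set $\{x:rr'|x|^h\in E\}$ has the same measure as the ball $\{x:rr'|x|^h<e_0\}$. Replace $E$ by $(0,e_0)$, and replace each section of $X$ and $Y$ at fixed $r$ by the centered ball of equal measure. By Riesz's inequality this does not decrease $J$. It preserves $\mu(X)$ and $\mu(Y)$, and by \eqref{eq:bathtub} it does not increase $\lambda(E)$. So we may assume that $E=(0,e_0)$.

The integrand of $J$ is now nonincreasing in $r$ and in $r'$. Thus $J$ does not decrease if each section of $X$, and then of $Y$, at a fixed point of $\R^h$ is replaced by the initial interval of equal $\lambda$-measure. The new sets have the form $X_f$ and $X_g$. By Lemma \ref{lem:competing}, it remains to treat
\begin{displaymath}
X=X_{a\psi}=\{\rho<a\},\qquad Y=X_{b\psi}=\{\rho'<b\}.
\end{displaymath}

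Choose points of $X$ and $Y$ independently according to the normalized measure $\mu$, and define a random variable $Z$ by
\begin{displaymath}
\rho\rho'\left(\frac{|\xi-\eta|}2\right)^h=ab\,e^{-hZ/2}.
\end{displaymath}
By \eqref{eq:spherical}, $Z$ is the sum of the three independent variables
\begin{displaymath}
-\frac2h\log\frac\rho a,\qquad-\frac2h\log\frac{\rho'}b,\qquad-2\log\frac{|\xi-\eta|}2.
\end{displaymath}
The first two have density $he^{-hs}$ on $\R_+$, so their sum has density $h^2se^{-hs}$. To find the law of the third we may take $\eta$ to be the pole of the projection. It is then the law of $\delta(x)$ under $e^{-h\delta(x)}dx$. By \eqref{eq:H}, the density of $Z$ is
\begin{displaymath}
\int_{\R^h}h^2(s-\delta(x))_+\,e^{-h(s-\delta(x))}e^{-h\delta(x)}\,dx=H(s)\,he^{-hs}.
\end{displaymath}
Write $e_0=ab\,e^{-hs_0/2}$ with $s_0\in\R$. Then $\lambda(E)=a^2b^2e^{-hs_0}$, and
\begin{displaymath}
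J(X,Y,E)-t\lambda(E)=a^2b^2\int_{s_0}^\infty(H(s)-t)\,he^{-hs}ds\leq a^2b^2\,\Psi(t).\qedhere
\end{displaymath}
\end{proof}

For $h=1$, the quantity $rr'|x-y|$ is the absolute determinant of the vectors $(r,rx)$ and $(r',r'y)$. In this case the proposition is a form of the known symmetrization inequalities for determinants, compare \cite{Pfiefer}.

\subsection{From the light cone to the group}

\begin{Proposition}
\label{prop:linear}
For all sets $A,B,C\subset G$ of finite measure and all $t\geq0$,
\begin{displaymath}
\Lambda(A,B,C)\leq t|C|+\Psi(t)\,|A||B|.
\end{displaymath}
\end{Proposition}

\begin{proof}
Apply \eqref{eq:partial} to the integral $I(r_1,r_2,l)$. This removes the shifts $u,u'$ and keeps the variable $l_2$. Returning to the variable $l'=l_2^{-1}l$ in \eqref{eq:trilinear}, we find that $\Lambda(A,B,C)$ is at most
\begin{displaymath}
\int\one_{A^{(1)}_{r_1}}(\sigma,l_2)\,\one_{B^{(2)}_{r_2}}(l',\sigma')\,\one_{C^*_{r_1r_2\nu(l_2l')}}(\sigma,\sigma')\,4r_1r_2\,dr_1\,dr_2\,dl_2\,dl'\,d\sigma\,d\sigma'.
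\end{displaymath}
Since $\omega(r)$ normalizes $M$, the first factor is invariant under $l_2\mapsto ml_2$ and the second under $l'\mapsto l'm$, for $m\in M$. Write $l_2=mx^{-1}$ and $l'=ym'$ with $x,y\in N$. Then $\nu(l_2l')=|x-y|^h$, and the integrand does not depend on $m,m'$. Define
\begin{gather*}
X_\sigma=\{(r,x):(\sigma,x^{-1})\in A^{(1)}_r\},\qquad Y_{\sigma'}=\{(r,y):(y,\sigma')\in B^{(2)}_r\},\\
E_{\sigma,\sigma'}=\{r:(\sigma,\sigma')\in C^*_r\}.
\end{gather*}
The bound just obtained reads
\begin{displaymath}
\Lambda(A,B,C)\leq\int_0^\infty\!\int_0^\infty J(X_\sigma,Y_{\sigma'},E_{\sigma,\sigma'})\,d\sigma\,d\sigma'.
\end{displaymath}
By \eqref{eq:slices},
\begin{displaymath}
\int\mu(X_\sigma)\,d\sigma=|A|,\qquad\int\mu(Y_{\sigma'})\,d\sigma'=|B|,\qquad\iint\lambda(E_{\sigma,\sigma'})\,d\sigma\,d\sigma'=|C|.
\end{displaymath}
In particular, Proposition \ref{prop:cone} applies for almost every $(\sigma,\sigma')$. Integrating its conclusion proves the claim.
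\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:profile}]
Let $u=|C|/(|A||B|)$ and $t=H(-\frac1h\log u)$. Since $H$ is nondecreasing, $\Psi(t)=\Pi(u)-tu$. Thus \eqref{eq:profile} follows from Proposition \ref{prop:linear}.

Let $\varphi=\one_A*\one_B$. For $t>0$ the set $C=\{\varphi>t\}$ has finite measure, and Proposition \ref{prop:linear} gives
\begin{displaymath}
\int_G(\varphi-t)_+\leq|A||B|\,\Psi(t).
\end{displaymath}
For $t=0$ this holds with equality, by \eqref{eq:mass}. Every $\Theta$ as in the theorem has the form $\Theta(y)=\int(y-t)_+\,d\theta(t)$ for a positive measure $\theta$ on $[0,\infty)$. Integrating against $\theta$ proves \eqref{eq:convex}.

Both sharpness statements follow from Proposition \ref{prop:balls}.
\end{proof}

\subsection{Comparison with balls}

For Theorem \ref{mthm:riesz} we need a version of Proposition \ref{prop:balls} that is uniform in the three radii.

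\begin{Lemma}
\label{lem:lens}
Let $0<a\leq b$, let $0\leq s\leq\frac32a$, and put $\eta=e^{-a/2}$. If two balls of radii $a$ and $b$ in $G/K$ have centers at distance $a+b-s$, then their intersection has measure at least $H(s-2\eta)$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be a unit speed geodesic such that the centers are $\gamma(a-\frac s2)$ and $\gamma(\frac s2-b)$. Describe a point $P$ by its distance $y$ from the geodesic and its foot point $\gamma(u)$. In real hyperbolic space,
\begin{displaymath}
\cosh\dist(P,\gamma(u_0))=\cosh y\,\cosh(u-u_0).
\end{displaymath}
Letting $u_0\to\pm\infty$, we see that
\begin{displaymath}
W=\{e^{|u|}\cosh y<e^{s/2-\eta}\}
\end{displaymath}
is the intersection of two horoballs with overlap $s-2\eta$. Thus $|W|=H(s-2\eta)$. Since $\cosh(u-u_0)\leq e^{|u|}\cosh u_0$, every $P\in W$ satisfies
\begin{displaymath}
\cosh\dist\left(P,\gamma(a-\tfrac s2)\right)\leq e^{s/2-\eta}\cosh(a-\tfrac s2)=\frac{e^a}2\,e^{-\eta}(1+e^{s-2a})\leq\cosh a.
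\end{displaymath}
In the last step we used $e^{s-2a}\leq\eta$. The same computation applies to the second ball, because $e^{s-2b}\leq\eta$. Hence $W$ lies in both balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:riesz}]
Let $a,b,c$ be the radii of $A^\sharp,B^\sharp,C^\sharp$. Balls are invariant under inversion, so by \eqref{eq:symmetry} we may assume that $a\leq b\leq c$. Below, $o(1)$ denotes a quantity that tends to zero as $a\to\infty$, uniformly in $b$ and $c$.

Put $s_0=\max(a+b-c,0)$, so that $0\leq s_0\leq a$. By \eqref{eq:normalization}, the ratio $|C|/(|A||B|)$ equals $(1+o(1))e^{-h(a+b-c)}$. By Lemma \ref{lem:Pi}, $\Pi(\kappa u)\leq\kappa\Pi(u)$ for $\kappa\geq1$, and $\Pi$ is constant on $[1,\infty)$. Hence \eqref{eq:profile} gives
\begin{align}
\label{eq:upperC}
\Lambda(A,B,C)\leq(1+o(1))\,e^{h(a+b)}\,\Pi(e^{-hs_0}).
\end{align}

If $s_0\leq s\leq s_0+\frac a2$, then $s\leq\frac32a$ and $\frac a2\leq a+b-s\leq c$. Lemma \ref{lem:lens} and \eqref{eq:radial} yield
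\begin{align*}
\Lambda(D_a,D_b,D_c)&\geq(1+o(1))\,e^{h(a+b)}\int_{s_0}^{s_0+a/2}H(s-2\eta)\,he^{-hs}ds\\
&\geq(1+o(1))\,e^{h(a+b)}\left(\Pi(e^{-hs_0})-\Pi\big(e^{-h(s_0+a/2-2\eta)}\big)\right).
\end{align*}
By Lemma \ref{lem:Pi}, the quotient $\Pi(u)/\sqrt u$ lies between two positive constants on $(0,1]$. The second term in the parentheses is therefore $o(1)$ times the first. Comparison with \eqref{eq:upperC} finishes the proof.
\end{proof}

\section{Convolution on $\SL(2,\R)$ and $\SL(2,\C)$}
\label{s:examples}

For the two smallest Lorentz groups, Theorem \ref{mthm:profile} takes the following explicit form. We keep the normalization \eqref{eq:normalization}.

\begin{Corollary}
Let $A,B,C\subset G$ have finite positive measure, with $|C|\leq|A||B|$.
\begin{enumerate}
\item If $G=\SL(2,\C)$, then
\begin{displaymath}
\Lambda(A,B,C)\leq4\sqrt{|A||B||C|}-3|C|-|C|\log\frac{|A||B|}{|C|}.
\end{displaymath}
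\item If $G=\SL(2,\R)$ and $|C|=|A||B|\cos^2\theta$ with $0\leq\theta<\frac\pi2$, then
\begin{displaymath}
\Lambda(A,B,C)\leq|A||B|\left(1-\frac{4\theta+2\theta\cos2\theta-3\sin2\theta}{\pi}\right).
\end{displaymath}
\end{enumerate}
Both bounds are sharp for every value of $|C|/(|A||B|)$ in $(0,1]$.
\end{Corollary}

\begin{proof}
In both cases \eqref{eq:dn} says that $dn$ is Lebesgue measure divided by $\pi$.

For $\SL(2,\C)$ we have $h=2$ and $|\{\delta\leq\sigma\}|=e^\sigma-1$. By \eqref{eq:H}, $H(s)=2(e^s-1-s)$. For $u\leq1$ this gives $\Pi'(u)=2u^{-1/2}-2+\log u$, and hence
\begin{displaymath}
\Pi(u)=4\sqrt u-3u+u\log u.
\end{displaymath}

For $\SL(2,\R)$ we have $h=1$ and $|\{\delta\leq\sigma\}|=\frac2\pi\sqrt{e^\sigma-1}$. With $e^{-s}=\cos^2\theta$, formula \eqref{eq:H} gives $H(s)=\frac4\pi(\tan\theta-\theta)$. Since $\Pi(1)=1$,
\begin{align*}
\Pi(\cos^2\theta)&=1-\frac4\pi\int_0^\theta(\tan\phi-\phi)\sin2\phi\,d\phi\\
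&=1-\frac{4\theta+2\theta\cos2\theta-3\sin2\theta}\pi.
\end{align*}
The claims now follow from Theorem \ref{mthm:profile}.
\end{proof}

\end{document}
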